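\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{thm}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\HH}{\mathrm H}
\newcommand{\frX}{\mathfrak X}
\newcommand{\frY}{\mathfrak Y}
\newcommand{\frD}{\mathfrak D}
\newcommand{\frU}{\mathfrak U}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}
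\DeclareMathOperator{\Def}{Def}

\title{Algebraic approximation of log Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kodaira problem, log Calabi--Yau pairs, coregularity, maximal Picard number, log canonical singularities}
\subjclass[2020]{32J27, 32G05, 14J32}

\begin{document}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold with a simple normal crossing anticanonical divisor $D$.
We prove that $(X,D)$ is a limit of projective pairs, even of pairs of maximal Picard number, if the minimal strata of $D$ have dimension at most three.
This bound is optimal: for each larger value there is a pair that cannot be deformed to a projective one.
We also construct log canonical K\"ahler varieties with trivial canonical bundle and without algebraic approximation in every dimension at least six.
The previously known example has dimension thirteen.
\end{abstract}

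\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Kodaira problem for minimal models}

An \emph{algebraic approximation} of a compact K\"ahler space is a deformation that has projective fibres arbitrarily close to the central one.
K\"ahler manifolds of dimension two and three always have one~\cite{Kod63, Lin17}, but from dimension four on this is false~\cite{Voi04}.
Peternell conjectured that it becomes true again for minimal models.

For manifolds with trivial canonical bundle, the conjecture follows from the Bogomolov--Tian--Todorov theorem, see e.g.~\cite{Cao15}.
For klt spaces with torsion canonical bundle, Graf and Schwald proved it whenever the locally trivial deformations are unobstructed~\cite{GS21}, and Bakker, Guenancia and Lehn removed this hypothesis~\cite{BGL22}.
Hacon and Wang have recently treated all minimal models with canonical singularities~\cite[Thm.~1.2]{HW26}.

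Much less is known beyond the klt range.
Hacon and Wang found a log canonical K\"ahler variety of dimension $13$ with trivial canonical bundle and no algebraic approximation~\cite[Thm.~1.3]{HW26}.
Jiang gave a non-normal counterexample of dimension three in Fujiki's class~\cite{Jia26}.

\subsection{The logarithmic case}

The simplest minimal models that are not klt have no singularities at all.
By a \emph{log Calabi--Yau pair} $(X,D)$ we mean a compact K\"ahler manifold $X$ together with a reduced simple normal crossing divisor $D$ such that $K_X+D\sim0$.
The deformations of such a pair are unobstructed (Theorem~\ref{BTT}).
In the klt case this would be enough for an algebraic approximation, which leads to the logarithmic form of Peternell's conjecture.

\begin{ques}[Logarithmic Kodaira problem] \label{question}
Does every log Calabi--Yau pair admit an algebraic approximation?
\end{ques}

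The answer is governed by the \emph{coregularity} of $(X,D)$, that is, by the dimension of its minimal strata.
It equals $\dim X-k$, where $k$ is the largest number of components of $D$ through one point.

\subsection{Main results}

Our first two theorems determine exactly the values of the coregularity for which Question~\ref{question} has a positive answer.

\begin{thm}[Approximation in coregularity at most three] \label{main 1}
Let $(X,D)$ be a log Calabi--Yau pair of arbitrary dimension and of coregularity at most three.
Then the fibres of maximal Picard number are dense in the Kuranishi family of $(X,D)$.
In particular, this family is a strong algebraic approximation.
\end{thm}

\begin{thm}[Failure in higher coregularity] \label{main 2}
For every $m\ge4$ there is a log Calabi--Yau pair $(X,D)$ of coregularity $m$ and dimension $m+4$ such that no deformation of $(X,D)$ over a connected base has a projective fibre.
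\end{thm}

Together with the classical case $D=0$, Theorem~\ref{main 1} gives the following.

\begin{cor}
Every log Calabi--Yau pair of dimension at most four admits a strong algebraic approximation.
\end{cor}

In the proof of Theorem~\ref{main 1} we do not try to make a K\"ahler class rational.
We deform the residues of the logarithmic volume form instead.
For Calabi--Yau threefolds, the complex structures for which a volume form has rational real part are the attractor points of~\cite{Moo98}, and the use of the real part as a local coordinate goes back to~\cite{Hit00}.
In coregularity two, our argument extends the classical density of K3 surfaces of Picard number $20$.

The torus behind Theorem~\ref{main 2} also yields examples without boundary.
They lower the dimension in the theorem of Hacon and Wang from $13$ to $6$.

\begin{thm}[Log canonical counterexamples] \label{main 3}
For every $n\ge6$ there is a normal compact K\"ahler variety $X$ of dimension $n$, with Gorenstein log canonical singularities and $\omega_X\cong\sO_X$, with the following property.
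In any proper flat deformation of $X$, no fibre sufficiently close to the central one is Moishezon.
\end{thm}

Our constructions use three earlier ideas.
Demailly, Eckl and Peternell proposed to rigidify a torus by means of line bundles encoded in projective bundles~\cite{DEP05}.
Voisin used an endomorphism of a torus to exclude polarizations~\cite{Voi04}.
Hacon and Wang used rigid cone singularities to keep Chern classes of type $(1,1)$ under flat deformations~\cite{HW26}.
The gain in dimension has two sources: a non-abelian symmetry group allows us to work with a single line bundle, and the cones we need are only two-dimensional.

\begin{rem}
The bound on the coregularity is sharp, but we do not determine the smallest \emph{dimension} of a counterexample, either for pairs or for log canonical varieties.
\end{rem}

\section{Basic facts and definitions}

\subsection*{Pairs and their deformations}

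Manifolds are assumed to be connected.
The \emph{strata} of a log Calabi--Yau pair $(X,D)$ are $X$ itself and the connected components of the intersections of components of $D$.
A stratum is \emph{minimal} if it contains no other one.
By adjunction, $(D_j,(D-D_j)|_{D_j})$ is a log Calabi--Yau pair for each component $D_j$, and minimal strata have trivial canonical bundle.

\begin{dfn}[Algebraic approximations of pairs]
A \emph{deformation} of $(X,D)$ is a proper smooth morphism $\frX\to B$ with a relative simple normal crossing divisor $\frD\subset\frX$, whose fibre over a point $0\in B$ is $(X,D)$.
It is an \emph{algebraic approximation} if $0$ lies in the closure of $\{t\in B\mid X_t\text{ is projective}\}$.
The approximation is \emph{strong} if this set is dense in a neighbourhood of $0$.
\end{dfn}

A compact K\"ahler manifold has \emph{maximal Picard number} if $\HH^{1,1}(X,\R)$ is a rational subspace of $\HH^2(X,\R)$.
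Its K\"ahler cone then contains a rational class, so it is projective.

The pair $(X,D)$ has a Kuranishi family over a germ $\Def(X,D)$, and the Kodaira--Spencer map $T_0\Def(X,D)\to\HH^1(X,\sT_X(-\log D))$ is bijective~\cite{Kaw78}.

\begin{thm}[Logarithmic unobstructedness] \label{BTT}
If $(X,D)$ is a log Calabi--Yau pair, then $\Def(X,D)$ is smooth, and the nearby fibres are log Calabi--Yau pairs.
\end{thm}

\begin{proof}
See~\cite{KKP08, Iac15} for projective $X$ and~\cite{LRW19} for the K\"ahler case.
\end{proof}

\subsection*{Residues}

Let $(X,D)$ be a log Calabi--Yau pair of dimension $n$.
Put $U=X\setminus D$ and let $\Omega$ be a generator of $\Omega^n_X(\log D)$.
The group $\HH^n(U,\Q)$ carries a mixed Hodge structure with
\[ \mathrm{Gr}_F^p\,\HH^n(U,\C)=\HH^{n-p}\big(X,\Omega^p_X(\log D)\big), \]
see~\cite[Ch.~4]{PS08}.
In particular, $F^n=\C\cdot[\Omega]$.
A minimal stratum $S$ of codimension $k$ meets only the $k$ components of $D$ that contain it.
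Taking residues along these gives a morphism of mixed Hodge structures
\[ \res_S\colon\HH^n(U,\Q)\longrightarrow\HH^{n-k}(S,\Q)(-k). \]
We normalize it as the transpose of the topological tube map, and disregard powers of $2\pi i$ in Tate twists.
It sends $[\Omega]$ to the class of a nowhere vanishing holomorphic volume form $\Omega_S$, a constant multiple of the Poincar\'e residue of $\Omega$.
This gives a short proof of a well-known fact.

\begin{lem}
All minimal strata of $(X,D)$ have the same dimension.
\end{lem}

\begin{proof}
Since $\dim\mathrm{Gr}^n_F=1$, there is only one $q$ for which the Hodge number $h^{n,q}$ of $\HH^n(U)$ is nonzero.
The image of $\res_S$ is a quotient of $\HH^n(U)$ with $h^{n,k}\ne0$.
Hence $k=q$.
\end{proof}

In a small deformation of $(X,D)$ over a polydisc, the groups $\HH^n(U_t,\Q)$ and $\HH^{n-k}(S_t,\Q)$ and the maps $\res_{S_t}$ are constant.
The form $\Omega$ extends to a holomorphic family $\Omega_t$.
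Griffiths' formula holds in this setting, cf.~\cite[\S1.4]{Kat72}: the derivative of $[\Omega_t]$ in a direction with Kodaira--Spencer class $v$ lies in $F^{n-1}$, and its image in $\mathrm{Gr}_F^{n-1}$ is, up to sign, the contraction of $\Omega$ with $v$.

\section{Approximation in small coregularity}

We first show that the Hodge type of a class in $\HH^2(X)$ can be read off from the minimal strata.
We then prove Theorem~\ref{main 1}.

\begin{prp} \label{restriction}
For a log Calabi--Yau pair $(X,D)$, the restriction map
\[ \HH^2(X,\sO_X)\longrightarrow\bigoplus_{S\text{ minimal}}\HH^2(S,\sO_S) \]
is injective.
\end{prp}

\begin{proof}
We may assume that $D\ne0$ and $n=\dim X\ge2$.
Let $s\in\HH^0(X,\omega_X^{-1})$ be a section with divisor $D$.

\begin{clm} \label{zero}
Multiplication by $s$ induces the zero map $\HH^2(X,\omega_X)\to\HH^2(X,\sO_X)$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{zero}]
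As in the case without boundary~\cite[\S4]{GS21}, we apply the Hard Lefschetz theorem to holomorphic $(n-2)$-forms.
Fix a K\"ahler form $\omega$.
Every class in $\HH^2(X,\omega_X)$ is represented by $\alpha\wedge\omega^2$ with $\alpha\in\HH^0(X,\Omega_X^{n-2})$.
Its image is represented by the $(0,2)$-form $\gamma=s\cdot(\alpha\wedge\omega^2)$.
Likewise, the Serre dual of $\HH^2(X,\sO_X)$ consists of the classes of $\beta\wedge\omega^{n-2}$ with $\beta\in\HH^0(X,\Omega_X^2)$.

There is a constant $\kappa$, depending only on $n$, such that pointwise
\[ \gamma\wedge\beta\wedge\omega^{n-2}=\kappa\cdot s(\alpha\wedge\beta)\cdot\omega^n. \]
Indeed, the left-hand side is a $\mathrm U(n)$-invariant bilinear expression in the bivector $s\otimes\alpha$ and the $2$-form $\beta$.
By Schur's lemma, it is a multiple of the natural pairing.
Now $s(\alpha\wedge\beta)$ is a holomorphic function on $X$ that vanishes along $D$, so it is zero.
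Thus $[\gamma]=0$.
\end{proof}

By the claim and the ideal sequence of $D$, the map $\HH^2(X,\sO_X)\to\HH^2(D,\sO_D)$ is injective.
Let $x\in\HH^{0,2}(X)$ restrict to zero on every component of $D$.
Then $x|_D$ lies in $W_1\HH^2(D,\C)$.
Since $\HH^2(X)$ is pure of weight two, strictness gives $x|_D=0$.
Hence $x$ maps to zero in $\HH^2(D,\sO_D)$, and so $x=0$.
The proposition follows by induction on $n$, applied to the components of $D$.
\end{proof}

\begin{prp}[Criterion for maximal Picard number] \label{criterion}
Let $(X,D)$ be a log Calabi--Yau pair of coregularity $m$.
Assume one of the following.
\begin{enumerate}
\item $m\le1$.
\item $m=2$, and $[\re\Omega_S]$, $[\im\Omega_S]$ span a rational subspace of $\HH^2(S,\R)$ for every minimal stratum $S$.
\item $m\ge3$, and $[\re\Omega_S]\in\HH^m(S,\Q)$ for every minimal stratum $S$.
\end{enumerate}
Then $X$ has maximal Picard number.
\end{prp}

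\begin{proof}
By Proposition~\ref{restriction}, $\HH^{1,1}(X,\R)$ is the preimage of $\bigoplus_S\HH^{1,1}(S,\R)$ under the restriction map, which is defined over $\Q$.
So it suffices to show that each $\HH^{1,1}(S,\R)$ is rational.
In the first case it is all of $\HH^2(S,\R)$.
In the second case it is the orthogonal complement of a rational subspace.
In the third case, for $x\in\HH^2(S,\R)$ we have
\[ 2\,x\cup[\re\Omega_S]=x^{0,2}\cup[\Omega_S]+x^{2,0}\cup[\overline\Omega_S]. \]
The two terms have the distinct types $(m,2)$ and $(2,m)$.
The first one vanishes only if $x^{0,2}=0$, because $\Omega_S$ trivializes $\omega_S$.
Hence $\HH^{1,1}(S,\R)$ is the kernel of the cup product with the rational class $[\re\Omega_S]$.
\end{proof}

\subsection*{Proof of Theorem~\ref{main 1}}

By Theorem~\ref{BTT}, we may represent $\Def(X,D)$ by a polydisc $B$ over which all fibres are log Calabi--Yau pairs.
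They have the same coregularity $m$, and by Proposition~\ref{criterion} we may assume $m\in\{2,3\}$.
Let $W$ be the image of
\[ \res=(\res_S)_S\colon\HH^n(U,\Q)\longrightarrow\bigoplus_{S\text{ minimal}}\HH^m(S,\Q). \]
This vector space does not depend on $t\in B$.
We give it the pure Hodge structure of weight $m$ coming from $t=0$.
By strictness, $F^{m-j}W_\C=\res(F^{n-j})$ for all $j$.
In particular, $\dim F^mW_\C=1$.
Consider the holomorphic map
\[ p\colon\C^*\times B\longrightarrow W_\C,\qquad p(\lambda,t)=\res[\lambda\Omega_t]. \]

\begin{clm} \label{dp}
The image of the differential of $p$ at $(1,0)$ is $F^{m-1}W_\C$.
\end{clm}

\begin{proof}
Contraction with $\Omega$ is an isomorphism $\sT_X(-\log D)\to\Omega_X^{n-1}(\log D)$, and the Kodaira--Spencer map is bijective.
By Griffiths' formula, the differential of $(\lambda,t)\mapsto[\lambda\Omega_t]$ therefore has image $F^{n-1}\HH^n(U,\C)$.
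Now apply $\res$.
\end{proof}

Note that the image of the differential of $p$ at $(\lambda,t)$ does not depend on $\lambda$.

Suppose $m=3$.
Then $W_\C=F^2\oplus\overline{F^2}$, so $\re\colon F^2\to W_\R$ is bijective.
By Claim~\ref{dp}, after shrinking $B$ the map $\re\circ\,p\colon\C^*\times B\to W_\R$ is a submersion, hence open.
The preimage of the dense subset $W\subset W_\R$ is therefore dense.
For $(\lambda,t)$ in this preimage, Proposition~\ref{criterion} applies to $(X_t,D_t)$ with the volume form $\lambda\Omega_t$.

Suppose $m=2$.
Let $q$ be the sum of the intersection forms of the minimal strata.
Then $p$ takes values in
\[ N=\{w\in W_\C\mid q(w,w)=0,\ q(w,\overline w)>0\}. \]
This is a smooth hypersurface in an open subset of $W_\C$.
Its dimension is $\dim W-1=\dim F^1W_\C$.
By Claim~\ref{dp}, after shrinking $B$ the map $p\colon\C^*\times B\to N$ is open.
The points $w\in N$ for which $\re w$ and $\im w$ span a rational plane are dense in $N$: approximate these two vectors by rational ones, orthogonalize and rescale.
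Their preimage under $p$ is thus dense.
The projection of a rational plane to $\HH^2(S,\R)$ is rational, so Proposition~\ref{criterion} applies at every point of this preimage.

In both cases, projecting to $B$ gives a dense set of fibres of maximal Picard number. \qed

\section{A rigid non-algebraic torus}

In this section we construct a four-dimensional torus and rigidify it in two ways.
The first one proves Theorem~\ref{main 2}, and the second one will be used for Theorem~\ref{main 3}.

Let $V=\C^2$ and $\Lambda=\Z[i]^2$.
Consider the $\C$-linear map $\theta(x_1,x_2)=((1+i)x_2,x_1)$, whose square is $1+i$, and the $\C$-bilinear forms
\[ a(x,y)=x_1y_2-x_2y_1,\qquad b(x,y)=a(x,\theta y)=x_1y_1-(1+i)x_2y_2. \]
Their real parts are nondegenerate and integral on $\Lambda$.
Choose $\xi\in\C$ with $\xi^2=1+i$, and set $J=i\xi^{-1}\theta$.
Then $J^2=-1$ and $\det_\C J=1$.
Hence $J$ preserves $a$, and since it commutes with $\theta$, it also preserves $b$.
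We regard $J$ as a new complex structure on the real vector space $V$.
The term ``$\C$-linear'' will always refer to the original one.

\begin{lem} \label{nonalg}
The complex tori $(V,\pm J)/\Lambda$ are not projective.
\end{lem}

\begin{proof}
It suffices to treat $J$.
The eigenvalues of $\theta$ on $\Lambda\otimes_\Z\C$ are the four distinct numbers $\pm\xi,\pm\overline\xi$.
Write $\ell_\nu$ for the eigenline belonging to $\nu$.
On the $\pm\xi$-eigenline of $\theta$ in $V$ we have $J=\pm i$.
It follows that the $(1,0)$-space of $J$ is $\ell_\xi\oplus\ell_{-\overline\xi}$.
By the Riemann relations, a polarization would be a rational alternating form $h$ with
\[ h(\ell_\xi,\ell_{-\overline\xi})=0\qquad\text{and}\qquad h(\ell_\xi,\ell_{\overline\xi})\ne0. \]
Neither $1-i$ nor $(1-i)/(1+i)=-i$ is a square in $\Q(i)$, so $\overline\xi\notin\Q(\xi)$.
Hence some field automorphism of $\C$ fixes $\xi$ and sends $\overline\xi$ to $-\overline\xi$.
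It permutes the eigenlines accordingly and fixes $h$, a contradiction.
\end{proof}

Write $J$ also for the diagonal complex structure on $V^2=V\oplus V$, and put
\[ T=(V^2,J)/\Lambda^2. \]
We define four alternating forms on $V^2$ by their values on a pair of vectors $(x,y)$ and $(x',y')$:
\begin{align*}
c_1&=\re a(x,x'), & c_3&=\re\big(a(x,y')+a(y,x')\big),\\
c_2&=\re a(y,y'), & c_4&=\re\big(b(x,y')-b(y,x')\big).
\end{align*}
They are integral and $J$-invariant, so they are Chern classes of line bundles on $T$.

Let $G\subset\mathrm{GL}_2(\Z[i])$ be the finite group acting on $V^2=V\otimes_\C\C^2$ that is generated by
\[ (x,y)\mapsto(x,-y),\qquad(x,y)\mapsto(y,x),\qquad(x,y)\mapsto(ix,iy). \]
It contains $-1$ and acts holomorphically on $T$.
The determinant is a character $\varepsilon\colon G\to\{\pm1\}$.
Since $c_4=\re(b\otimes\det)$, we have $g^*c_4=\varepsilon(g)c_4$ for $g\in G$.

\begin{prp}[Rigidity] \label{rigid}
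Let $J'$ be a complex structure on the real vector space $V^2$.
Assume one of the following.
\begin{enumerate}
\item\label{rigid 1} $J'$ preserves $c_1,c_2,c_3$ and $c_4$.
\item\label{rigid 2} $J'$ preserves $c_4$ and commutes with $G$.
\end{enumerate}
Then $J'=\pm J$.
In particular, the torus $(V^2,J')/\Lambda^2$ is not projective.
\end{prp}

\begin{proof}
We first show that $J'=J_1\oplus J_1$, where $J_1$ is $\C$-linear and preserves $\re b$.

In case~(\ref{rigid 1}), $J'$ preserves the kernels of $c_1$ and $c_2$.
So $J'=J_1\oplus J_2$, and both $J_1$ and $J_2$ preserve $\re a$.
The invariance of $c_3$ gives $\re a(J_1x,J_2y)=\re a(x,y)=\re a(J_1x,J_1y)$, whence $J_1=J_2$.
The invariance of $c_4$ says that $J_1$ preserves $\re b$.
As $\re b(x,y)=\re a(x,\theta y)$, the map $J_1$ commutes with $\theta$, and therefore with $\theta^2-1=i$.

In case~(\ref{rigid 2}), the first two generators of $G$ force $J'=J_1\oplus J_1$, and the third one makes $J_1$ a $\C$-linear map.
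Again, the invariance of $c_4$ says that $J_1$ preserves $\re b$.

Being $\C$-linear, $J_1$ preserves $b$ itself.
Its eigenspaces in $V$ for $i$ and $-i$ are then totally isotropic for $b$.
So they are the two isotropic lines of $b$, in some order.
This leaves two possibilities for $J_1$, and these are $\pm J$.
The last assertion follows from Lemma~\ref{nonalg}.
\end{proof}

\subsection*{Proof of Theorem~\ref{main 2}}

Let $E$ be an elliptic curve and $A=T\times E^{m-4}$.
Choose line bundles $L_1,\dots,L_4$ on $A$ whose Chern classes are the pullbacks of $c_1,\dots,c_4$.
Let
\[ \pi\colon X=\PP(\sO_A\oplus L_1\oplus\dots\oplus L_4)\longrightarrow A, \]
and let $D=D_0+\dots+D_4$ be the sum of the coordinate hyperplane bundles.
Then $X$ is K\"ahler, and the Euler sequence gives $K_X+D\sim\pi^*K_A\sim0$.
The minimal strata are five copies of $A$, so the coregularity is $m$.

Let $(X',D')$ be a projective fibre of a deformation of $(X,D)$ over a connected base.
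Transport along a path identifies the cohomology rings of $X$ and $X'$, together with the classes of the boundary components.
In particular,
\[ \HH_1(X',\R)=V^2\oplus\HH_1(E^{m-4},\R). \]
Let $J'$ be the complex structure on this space that defines the Albanese torus of $X'$.
The cup product $\bigwedge^2\HH^1(X')\to\HH^2(X')$ is an injective morphism of Hodge structures.
It sends $c_j$ to $\pm([D'_j]-[D'_0])$, which has type $(1,1)$.
Hence $J'$ preserves all the $c_j$.

Consequently $J'$ preserves their common kernel $\HH_1(E^{m-4},\R)$.
Proposition~\ref{rigid}(\ref{rigid 1}) applies to the induced complex structure on $V^2$.
So the Albanese torus of $X'$ has a non-projective quotient, a contradiction. \qed

\section{Log canonical counterexamples}

Without a boundary, the class $c_4$ has to be recorded by the singularities.
We begin with two known facts about deformations, whose proofs we include in the form we need.

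\subsection{Deformations of cones and of quotients}

The first fact goes back to Pinkham~\cite{Pin74}.

\begin{lem} \label{cones}
Let $(C,0)$ be the germ at the vertex of the cone over an elliptic normal curve of degree $d\ge10$.
Every deformation of $(C,0)$ over a smooth germ is isomorphic to the germ of the relative cone over a smooth family of elliptic normal curves.
\end{lem}

\begin{proof}
Let $(E,L)$ be the polarized curve.
The degree $\nu$ part of $T^1_C$ embeds in the degree $\nu$ part of $\HH^1(C\setminus0,\sT_C)$.
This vanishes for $\nu>0$, because $\HH^1(E,L^\nu)=\HH^1(E,\sT_E\otimes L^\nu)=0$.
By~\cite[Thm.~5.1]{Pin74}, it follows that every deformation of $(C,0)$ is induced by an embedded deformation of the projective cone $\overline C\subset\PP^d$.

The nearby fibres of such a deformation are normal Gorenstein surfaces.
Their anticanonical bundle is $\sO(1)$, since this holds for $\overline C$ and $\HH^1(\overline C,\sO)=0$.
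By~\cite{HiW81}, a normal Gorenstein surface with ample anticanonical bundle either is rational of degree at most $9$, or is obtained from an elliptic ruled surface by contracting the negative section.
Here we are in the second case.
The rulings have anticanonical degree one, so each fibre is a cone in $\PP^d$ whose only singular point is its vertex.

The reduced relative singular locus is thus finite and bijective over the smooth base, hence a holomorphic section.
By a family of linear transformations, we move this section to a fixed point of $\PP^d$.
The total space is reduced, so it is then the relative cone over its intersection with a fixed hyperplane not containing that point.
\end{proof}

The second fact is Schlessinger's argument for the rigidity of quotient singularities~\cite{Sch71}.

\begin{lem} \label{quotients}
Let $Y$ be a normal Cohen--Macaulay compact complex space.
Let $G$ be a finite group acting on $Y$, freely outside an analytic subset of codimension at least three.
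Then every proper flat deformation $\frX\to B$ of $X=Y/G$ over a germ has the form $\frY/G$, where $\frY\to B$ is a deformation of $Y$ with a fibrewise $G$-action extending the given one.
\end{lem}

\begin{proof}
Let $j\colon Y^\circ\to Y$ be the inclusion of the free locus.
By the depth hypothesis and~\cite{Sch64}, we have $j_*\sO_{Y^\circ}=\sO_Y$ and $R^1j_*\sO_{Y^\circ}=0$.
Let $B_r$ be the $r$-th infinitesimal neighbourhood of $0\in B$.
The \'etale $G$-cover $Y^\circ\to Y^\circ/G$ extends uniquely to an \'etale $G$-cover $Y_r^\circ$ of the corresponding open subspace of $\frX\times_BB_r$.
By induction on the length, the vanishing of $R^1j_*\sO_{Y^\circ}$ shows that the functor $M\mapsto j_*(\sO_{Y_r^\circ}\otimes M)$ is exact on finite $\sO_{B_r}$-modules.
Hence $j_*\sO_{Y^\circ_r}$ defines a flat deformation $Y_r$ of $Y$, finite over $\frX\times_BB_r$.
The spaces $Y_r$, their $G$-actions and their maps to $\frX$ are compatible as $r$ varies.

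Let $\frU\to K$ be a versal deformation of $Y$~\cite{Gra74}.
Over a germ mapping to $B\times K$, consider the following data: a $G$-action on the pullback of $\frU$, and a $G$-invariant morphism from it to the pullback of $\frX$, both extending the given ones.
Relative spaces of morphisms exist for proper flat families~\cite{Pou69}, so these data are represented by a germ $P\to B\times K$.
By versality, the $Y_r$ define a formal section of $P\to B$.
By Artin's approximation theorem~\cite{Art68}, there is an analytic section.
It provides $\frY$ and a morphism $\frY/G\to\frX$ of flat deformations of $X$, which is necessarily an isomorphism.
\end{proof}

\subsection{A surface with two elliptic singularities}

Let $E$ be an elliptic curve.
Choose a set $Q\subset E$ of ten points with sum zero and $Q\cap(-Q)=\emptyset$.
Let $\wt Z$ be the blowup of $E\times\PP^1$ in $Q\times\{0\}$ and $(-Q)\times\{\infty\}$.
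The strict transforms $C_0$ and $C_\infty$ of $E\times\{0\}$ and $E\times\{\infty\}$ have self-intersection $-10$.
The automorphisms
\[ \mu_t(e,z)=(e,tz)\quad(t\in\C^*),\qquad\iota(e,z)=(-e,1/z) \]
lift to $\wt Z$ and satisfy $\iota\mu_t=\mu_{1/t}\iota$.
They preserve the form $\mathrm de\wedge\mathrm dz/z$, whose divisor on $\wt Z$ is $-C_0-C_\infty$.

Let $M$ be the tensor product of $\sO(C_0+C_\infty)$ with the pullback of $\sO_E(Q)$.
It is $\C^*$-linearized and globally generated.
To see the latter, let $s_+$ and $s_-$ be sections of $\sO_E(Q)$ vanishing on the sets $Q$ and $-Q$.
Then the sections $s_+$, $z^2s_-$ and $zs$ of $\sO_E(Q)\boxtimes\sO_{\PP^1}(2)$, where $s$ runs through $\HH^0(E,\sO_E(Q))$, generate the ideal of the twenty points.

The only irreducible curves of $M$-degree zero are $C_0$ and $C_\infty$.
So $M$ contracts exactly these curves, and we obtain a normal projective surface $Z$ on which $\mu_t$ and $\iota$ act.
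Its two singular points are simple elliptic of degree ten.
They are Gorenstein, log canonical, and isomorphic to cones as in Lemma~\ref{cones}, see~\cite{Sai74}.
Blowing them up gives back $\wt Z$.
The invariant form $\mathrm de\wedge\mathrm dz/z$ trivializes $\omega_Z$.

\subsection{The construction}

Let $H$ be the Hermitian form on $(V^2,J)$ with imaginary part $2c_4$.
As $2c_4$ is even on $\Lambda^2$, the functions
\[ e_\lambda(v)=\exp\big(\pi H(v,\lambda)+\tfrac\pi2H(\lambda,\lambda)\big),\qquad\lambda\in\Lambda^2, \]
are factors of automorphy for a line bundle on $T$ with Chern class $\pm2c_4$.
Since $g^*H=\varepsilon(g)H$, they satisfy $e_{g\lambda}(gv)=e_\lambda(v)^{\varepsilon(g)}$ for $g\in G$.
Therefore the formulas
\[ \lambda\cdot(v,y)=\big(v+\lambda,\mu_{e_\lambda(v)}(y)\big),\qquad
g\cdot(v,y)=\begin{cases}(gv,y)&\text{if }\varepsilon(g)=1,\\(gv,\iota(y))&\text{if }\varepsilon(g)=-1\end{cases} \]
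define an action of $\Lambda^2\rtimes G$ on $V^2\times Z$ and on $V^2\times\wt Z$.
For $n\ge6$ we set
\[ Y=\big((V^2\times Z)/\Lambda^2\big)\times E^{n-6}\qquad\text{and}\qquad X=Y/G, \]
where $G$ acts trivially on $E^{n-6}$.
Replacing $Z$ by $\wt Z$ gives a resolution $\wt Y\to Y$.

The manifold $\wt Y$ is a blowup of a $\PP^1$-bundle over $T\times E^{n-5}$, so it is K\"ahler.
The curve $C_0$ sweeps out a divisor $\Delta\subset\wt Y$ which is a section over this torus.
In particular,
\[ \HH_1(\Delta,\R)=\HH_1(\wt Y,\R)=V^2\oplus\HH_1(E^{n-5},\R). \]
The group $\C^*$ acts with weight one on the normal direction to $C_0$.
Hence the Chern class of the normal bundle of $\Delta$, viewed as an alternating form, restricts to $\pm2c_4$ on $V^2$.

\begin{prp} \label{properties}
The action of $G$ on $Y$ is free outside a subset of codimension at least four.
The quotient $X$ is a normal compact K\"ahler variety of dimension $n$ with Gorenstein log canonical singularities and $\omega_X\cong\sO_X$.
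\end{prp}

\begin{proof}
We may assume $n=6$.
Decomposing $V$ into the eigenlines of $\theta$, we see that $g\in G$ acts on the tangent space of $T$ by the matrix $g\oplus\overline g$.
Its fixed locus in $T$ thus has codimension $2\operatorname{rk}(g-1)$.
If $g\ne1$ and $\varepsilon(g)=1$, then $g$ has no eigenvalue $1$, and this codimension is four.
If $\varepsilon(g)=-1$, it is at least two.
In that case $g$ acts on the fibre $Z$ over a fixed point by some $\mu_t\iota$, which has only finitely many fixed points.
This proves the first assertion.

The space $Y$ is a fibre bundle over $T$ with fibre $Z$, so it is Gorenstein and log canonical.
It is projective over $T$ because $M$ is linearized, and hence K\"ahler.
The product of $\mathrm de\wedge\mathrm dz/z$ with a constant volume form on $(V^2,J)$ descends to a generator of $\omega_Y$.
This generator is $G$-invariant, since $\det(g\oplus\overline g)=1$.

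As $Y\to X$ is \'etale in codimension one, $\omega_X$ is trivial and $X$ is log canonical~\cite[Prop.~5.20]{KM98}.
Being a finite quotient of $Y$, the space $X$ is normal and Cohen--Macaulay, hence Gorenstein.
It is K\"ahler by~\cite{Var89}.
\end{proof}

\subsection{Proof of Theorem~\ref{main 3}}

Let $X$ be as above and let $\frX\to B$ be a proper flat deformation.
We may assume that $B$ is smooth.
Indeed, a resolution of $B_{\mathrm{red}}$ is proper and surjective, so it suffices to prove the statement near each of its points over $0$.
By Proposition~\ref{properties} and Lemma~\ref{quotients}, we have $\frX=\frY/G$ for an equivariant deformation $\frY\to B$ of $Y$.

\begin{clm} \label{simultaneous}
Let $\wt\frY\to\frY$ be the blowup of the reduced singular locus.
After shrinking $B$, both $\wt\frY$ and the exceptional divisor are smooth over $B$.
Each $\wt Y_t\to Y_t$ is a resolution, and the central one is $\wt Y\to Y$.
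\end{clm}

\begin{proof}
Near a singular point $y$, the space $Y$ is isomorphic to $C\times\C^{n-2}$, with $C$ as in Lemma~\ref{cones}.
Lift the coordinates of $\C^{n-2}$ to $\frY$.
The resulting map $(\frY,y)\to\C^{n-2}\times B$ is flat by the fibrewise criterion, so it is a deformation of $(C,0)$ over a smooth germ.
By Lemma~\ref{cones} it is a family of cones over elliptic normal curves.
Blowing up the vertex section resolves all these cones simultaneously, and the exceptional divisor is the family of curves.
At the smooth points of $Y$ the map $\frY\to B$ is smooth, and the claim follows by properness.
\end{proof}

Shrinking $B$ further, all the manifolds $\wt Y_t$ are K\"ahler.
The group $G$ acts on them, and $\Delta$ deforms to a smooth divisor $\Delta_t\subset\wt Y_t$.
Let $J_t$ be the complex structure on
\[ \HH_1(\wt Y_t,\R)=V^2\oplus\HH_1(E^{n-5},\R) \]
that defines the Albanese torus of $\wt Y_t$.
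It commutes with $G$.
In particular it preserves $V^2$, which is the $(-1)$-eigenspace of the element $-1\in G$.

The inclusion $\Delta_t\subset\wt Y_t$ induces an isomorphism of Hodge structures on $\HH^1$, and $\HH^2(\Delta_t)=\bigwedge^2\HH^1(\Delta_t)$.
The Chern class of the normal bundle of $\Delta_t$ has type $(1,1)$, so it is a $J_t$-invariant alternating form.
Its restriction to $V^2$ is $\pm2c_4$.
By Proposition~\ref{rigid}(\ref{rigid 2}), the Albanese torus of $\wt Y_t$ has a non-projective subtorus.

Hence the K\"ahler manifold $\wt Y_t$ is not projective, and so it is not Moishezon.
The map $\wt Y_t\to X_t$ is surjective and generically finite, so $X_t$ is not Moishezon either. \qed

\end{document}
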